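\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Deterministic images of Schr\"odinger cocycles]{Deterministic images of ergodic Schr\"odinger cocycles: finiteness, rigidity, and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the energies and product lengths at which an ergodic Schr\"odinger cocycle can violate the no deterministic images condition (NDI). For every aperiodic measurable potential, NDI holds at all lengths $k\ge2$ outside one finite set of energies, and this property characterises aperiodicity. Over a totally ergodic base, in particular a mixing one, the failures consist of finitely many points and at most one progression of lengths $m,2m,\dots$ at a single energy, with $m\ge3$. Aperiodic potentials with countably many values have no failures at all. This extends a theorem of Shamis, which covers all lengths for finite-valued potentials over mixing systems.

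The exceptions cannot be removed. Every $m\ge3$ occurs for a H\"older potential over a mixing finite-state Markov chain, and NDI can fail at three steps for a real-analytic potential over an irrational rotation.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\sigma$ be an invertible ergodic measure-preserving transformation of a standard probability space $(\Omega,\mathbf P)$, and let $f:\Omega\to\R$ be measurable. We study the operators
\[
 (H_\omega u)_n=u_{n+1}+u_{n-1}+v_n(\omega)u_n,
 \qquad v_n(\omega)=f(\sigma^n\omega).
\]
No regularity or integrability of $f$ is assumed. The potential is \emph{periodic} if $v_l=v_0$ almost surely for some $l\ge1$, and \emph{aperiodic} otherwise. If $\sigma$ is totally ergodic, meaning that all its positive powers are ergodic, then every nonconstant $f$ gives an aperiodic potential. This applies to mixing systems and to irrational rotations.

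At the energy $\lambda\in\R$, the transfer matrices are
\begin{equation}\label{eq:transfer}
 A_n=\begin{pmatrix}b_n&-1\\1&0\end{pmatrix},
 \qquad b_n=\lambda-v_n,
 \qquad M_n^{(k)}=A_{n+k-1}\cdots A_n .
\end{equation}
They act on $\mathbb{RP}^1=\R\cup\{\infty\}$ by $A_nz=b_n-1/z$. A \emph{deterministic image} at $(\lambda,k)$ is a pair of probability measures $\eta,\eta'$ on $\mathbb{RP}^1$ such that
\begin{equation}\label{eq:image}
 (M_0^{(k)})_*\eta=\eta'\qquad\text{almost surely}.
\end{equation}
If there is no such pair, the \emph{no deterministic images condition} (NDI) holds at $(\lambda,k)$. The laws $\mu_\lambda^{(k)}$ of \cite{Sh} are built from the inverse products. They lead to the same condition, with $\eta$ and $\eta'$ interchanged.

Since $A_n0=\infty$, NDI never holds for $k=1$. Our subject is the \emph{exceptional set}
\[
 \Ex=\{(\lambda,k):\lambda\in\R,\ k\ge2,\ \text{NDI fails at }(\lambda,k)\}.
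\]

\subsection{The exceptional set}

Shamis \cite[Theorem~1]{Sh} proved that, for mixing $\sigma$ and nonconstant $f$, NDI holds at $k=2$, and that $\Ex$ is empty if $f$ also has finite essential range. The following theorem treats all lengths and all ergodic potentials. We write $m\N=\{m,2m,\dots\}$.

\begin{theorem}\label{thm:main}
Let $\sigma$ be ergodic and let the potential be aperiodic. Then
\begin{equation}\label{eq:main}
 \Ex=\Ex_0\cup\bigcup_{i=1}^{r}\bigl(\{\lambda_i\}\times m_i\N\bigr),
\end{equation}
where $\Ex_0\subset\R\times\{3,4,\dots\}$ is finite, $0\le r<\infty$, the energies $\lambda_i$ are distinct, and $m_i\ge3$.

If $\sigma$ is totally ergodic, then $r\le1$.
\end{theorem}

Aperiodicity is exactly the right hypothesis.

\begin{corollary}\label{cor:equiv}
For ergodic $\sigma$, the following are equivalent.
\begin{enumerate}
\item The potential is aperiodic.
\item Outside a finite set of energies, NDI holds for every $k\ge2$.
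\end{enumerate}
In this case NDI holds at every energy for $k=2$ and for every sufficiently large prime $k$.
\end{corollary}

NDI is the non-degeneracy hypothesis of the non-stationary Furstenberg theorem \cite{GK} and of the regularity theory in \cite{GKM}. Goldsheid \cite{Gol} verified it at two steps for a class of Markov potentials. Shamis extended her two-step result to ergodic potentials of infinite essential range \cite[Corollary~1.1]{Sh}. She also obtained all lengths for functions of a Markov chain with a one-step $L^2$ gap, for trigonometric polynomials, and for an analytic class defined by a growth condition \cite[Theorems~3, 6 and~9]{Sh}. Spectral applications in the Markov case are given in \cite{PS}. By \cite[Theorem~4]{Sh}, our results yield uniform Wasserstein separation at length $k$ on each compact interval $\Lambda$ for which $\Lambda\times\{k\}$ misses $\Ex$.

Finite sets of exceptional energies also appear in work on Lyapunov exponents and localisation for hyperbolic and block-factor potentials \cite{ADZ,DGK}. Those results use the randomness of the base. Here all the difficulty lies in deterministic potentials, as the next theorem shows.

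\subsection{Rigidity of deterministic images}

\begin{theorem}\label{thm:rigid}
Let $\sigma$ be ergodic, let the potential be aperiodic, and let $(\lambda,k)\in\Ex$. Then $k\ge3$, the pair $(\eta,\eta')$ in \eqref{eq:image} is unique, and both measures are point masses. Moreover, the vector $(v_0,\dots,v_{k-1})$ has a non-atomic law and almost surely determines the whole potential.
\end{theorem}

In particular, $\Ex$ is empty for every aperiodic ergodic potential taking countably many values. It is also empty if no finite block of values determines the potential. These two statements contain the all-length conclusions of \cite[Theorems~1 and~3]{Sh}.

\subsection{Counterexamples to persistence}

One might expect $\Ex$ to be empty for every nonconstant potential over a mixing base. This is false, and NDI need not even hold for all large $k$. Both kinds of term in \eqref{eq:main} occur.

\begin{theorem}\label{thm:examples}
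\leavevmode
\begin{enumerate}
\item There is a primitive Markov chain with twelve states such that, for every $m\ge3$, some nonconstant H\"older function $f$ on its trajectory space has
\[
 \Ex=\Ex_0\cup\bigl(\{0\}\times m\N\bigr),\qquad \Ex_0\text{ finite}.
\]
\item There are an irrational circle rotation and a nonconstant real-analytic $f$ such that $(0,3)\in\Ex$ but $\{0\}\times3\N\not\subset\Ex$.
\end{enumerate}
\end{theorem}

Thus the finite-range hypothesis in \cite[Theorem~1]{Sh} cannot simply be deleted, and ``locally constant'' cannot be replaced by ``H\"older'' in \cite[Theorem~2]{Sh}. Together, Theorems~\ref{thm:main} and~\ref{thm:examples} determine, up to finite sets, all exceptional sets of nonconstant potentials over mixing systems. Our proof gives no bound for the size of $\Ex_0$, and we do not know whether an aperiodic potential can have two exceptional energies.

The proofs are algebraic. Section~\ref{sec:prelim} shows that one deterministic image forces the potential to be generated by a birational map. Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}. In Section~\ref{sec:finite} we show that infinitely many different deterministic images would bound the degrees of infinitely many iterates of this map. A theorem of Cantat and Xie \cite{CX} then makes the map an automorphism, and a count of poles gives a contradiction. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:progressions}, and the examples are built in Section~\ref{sec:examples}.

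\section{Algebraic preliminaries}\label{sec:prelim}

Until the end of the proof of Theorem~\ref{thm:main}, we assume that the potential is aperiodic and that $\Ex\ne\emptyset$.

\subsection{Reduction to one or two points}

We begin as in \cite{Sh}. By Furstenberg's lemma \cite{Fur}, a probability on $\mathbb{RP}^1$ whose support has more than two points has compact stabiliser in $\mathrm{SL}(2,\R)$. The stabiliser then fixes a point $z$ of the upper half-plane. Under \eqref{eq:image}, the matrices $M_0^{(k)}$ lie almost surely in one coset of the stabiliser of $\eta$. Put $E=\operatorname{supp}\eta$ if this set has at most two points, and $E=\{z,\bar z\}$ otherwise. By stationarity there is a set $E'$ such that
\begin{equation}\label{eq:sets}
 M_n^{(k)}E=E'\qquad\text{almost surely, for all }n\in\Z.
\end{equation}
Unless $\eta$ is a point mass, $E$ has two points.

A \emph{relation} is a quadruple $(\lambda,k,x,y)$, with $\lambda\in\R$, $k\ge1$ and $x,y\in\mathbb{RP}^1$, such that
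\begin{equation}\label{eq:relation}
 M_n^{(k)}x=y\qquad\text{almost surely, for all }n\in\Z .
\end{equation}
It is \emph{reduced} if $x\ne0$ and $y\ne\infty$. If $x=0$, we may replace $(k,x)$ by $(k-1,\infty)$. If $y=\infty$, we may replace $(k,y)$ by $(k-1,0)$. In this way every relation of length at least two gives a reduced one.

Conjugation by $z\mapsto1/z$ turns $A_n$ into $A_n^{-1}$. Hence \emph{time reversal}, $v_n\mapsto v_{-n}$, turns a relation $(\lambda,k,x,y)$ into the relation $(\lambda,k,1/y,1/x)$.

\subsection{The function field of the potential}

\begin{proposition}\label{prop:field}
Let $(\lambda_0,k_0)\in\Ex$. There are $p\ge1$ and a set $\Omega_0$ such that $\Omega_0,\sigma\Omega_0,\dots,\sigma^{p-1}\Omega_0$ partition $\Omega$ and $\sigma^p\Omega_0=\Omega_0$, modulo null sets, and the following hold.
\begin{enumerate}
\item A complex polynomial in the $v_n$ is either zero almost everywhere on $\Omega_0$ or nonzero almost everywhere on $\Omega_0$. Thus the restrictions of the $v_n$ to $\Omega_0$ generate a field $K\supset\CC$.
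\item Any $k_0$ consecutive $v_n$ generate $K$ over $\CC$, and $K$ has transcendence degree $d\ge1$.
\item The automorphism $\tau g=g\circ\sigma^p$ of $K$ satisfies $\tau v_n=v_{n+p}$. For every $i\ge1$, the fixed field of $\tau^i$ is $\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
After reduction, \eqref{eq:sets} holds with $1\le k\le k_0$, $E\ne\{0\}$ and $E'\ne\{\infty\}$. It says that $W_n=(v_n,\dots,v_{n+k-1})$ lies in a fixed algebraic set $\mathcal V\subset\CC^k$. Let $\pi$ and $\pi'$ delete the last and the first coordinate, respectively. A change of the last coordinate composes the product with a nonzero translation, which cannot preserve $E'$. (This observation drives the induction in \cite[Section~5]{Sh}.) Hence $\pi$ is injective on $\mathcal V$, and so is $\pi'$ by time reversal.

Let $d$ be the least dimension of an irreducible subvariety $Z\subset\mathcal V$ with $\mathbf P\{W_0\in Z\}>0$. Call such subvarieties of dimension $d$ \emph{minimal}. Their proper subvarieties carry no mass, so distinct minimal varieties define almost disjoint events.

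Let $Z$ be minimal. On $\{W_0\in Z\}$, the vector $W_1$ lies in $\mathcal V\cap\pi^{-1}(\overline{\pi'Z})$, where the bar denotes Zariski closure. By injectivity of $\pi$, this set has dimension at most $d$ and at most one component of dimension $d$. Components of smaller dimension carry no mass. Thus there is a minimal $Z'$ with $W_1\in Z'$ almost surely on $\{W_0\in Z\}$. An injective dominant morphism of irreducible complex varieties is birational, so on this event $W_1$ is the image of $W_0$ under a birational map from $Z$ to $Z'$.

The same argument backwards in time gives $\{W_0\in Z\}=\{W_1\in Z'\}$ modulo null sets. Hence $Z\mapsto Z'$ is a mass-preserving permutation of the minimal varieties, and the cycle of $Z$ has finite length $p$. By ergodicity, this cycle carries all the mass. Put $\Omega_0=\{W_0\in Z\}$. Then (1) and the first part of (2) hold with $K=\CC(Z)$. If $d=0$, the potential is periodic, so $d\ge1$.

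The first-return map $\sigma^p$ is ergodic on $\Omega_0$, so $\tau$ fixes only constants. If $\tau^ig=g$, the symmetric functions of $g,\tau g,\dots,\tau^{i-1}g$ are constant. Then $g$ is algebraic over $\CC$, hence constant.
\end{proof}

From now on $v_n$, $b_n$ and the entries of $M_n^{(k)}$ are elements of $K$. Statements such as \eqref{eq:relation}, made for all $n$, hold almost surely if and only if they hold over $K$. A site $n$ is \emph{active} if $v_n\notin\CC$. The active sites form a nonempty $p$-periodic set. At an active site, $v_n$ has a non-atomic law on $\Omega_0$.

\subsection{Valuations and poles}

Following the poles of a rational recurrence is a familiar device in the theory of integrable maps \cite{GRP}. By a \emph{valuation} we mean a non-archimedean absolute value $|\cdot|$ that is trivial on $\CC$. A bar denotes reduction to the residue field. The norm of a vector or matrix is the largest absolute value of its entries. A site $n$ is a \emph{pole} if $|v_n|>1$, and we put
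\[
 h_n=\log\max\{1,|v_n|\}.
\]
If $n$ is not a pole, then $A_n$ preserves norms.

A prime divisor $D$ on a normal projective model of $K$ defines the valuation $|g|_D=e^{-\operatorname{ord}_Dg}$. An element with $|g|_D\le1$ for all $D$ is constant. We also use the $t$-adic valuation of $K((t))$, for which
\begin{equation}\label{eq:active}
 |a-v_n|=\max\{1,|a|\}\qquad\text{if $a\in\CC((t))$ and $n$ is active}.
\end{equation}

For consecutive poles $a<a'$, let $\chi_{a,a'}(\lambda)$ be the upper left entry of $\bar A_{a'-1}\cdots\bar A_{a+1}$. It is a monic polynomial in $\lambda$ over the residue field. We call $\lambda\in\CC$ \emph{resonant} if it is a root of one of these polynomials. The next lemma holds for any sequence $(v_n)$ in a field with a valuation.

\begin{lemma}\label{lem:nonres}
If $\lambda\in\CC$ is not resonant, then
\[
 \log\|M_n^{(k)}\|=h_n+\dots+h_{n+k-1}.
\]
If also $z_{i+1}=A_iz_i$, and $|z_a|\ge1$ at a pole $a$, then $|z_{a'}|\ge1$ at every later pole $a'$. Here $|\infty|=\infty$.
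\end{lemma}

\begin{proof}
At a pole, $A_i/b_i$ reduces to $\Pi=\operatorname{diag}(1,0)$. Between consecutive poles we have $\Pi\bar A_{a'-1}\cdots\bar A_{a+1}\Pi=\chi_{a,a'}(\lambda)\Pi\ne0$. The reduced factors before the first pole and after the last one are invertible. So the normalised product has nonzero reduction, which proves the first claim. For the second, $z_{a+1}$ reduces to $\infty$. At the next pole $a'$, the reduction of $z_{a'}$ is nonzero because $\chi_{a,a'}(\lambda)\ne0$.
\end{proof}

\section{Projective rigidity at a fixed length}\label{sec:rigid}

\subsection{Identities for overlapping products}

Fix $\lambda$ and $k$, and write $M_n=M_n^{(k)}$. We shall repeatedly use
\begin{equation}\label{eq:lax}
 M_{n+1}A_n=A_{n+k}M_n.
\end{equation}
Three entries of this identity read
\begin{gather}
 (M_{n+1})_{21}=-(M_n)_{12},\qquad
 (M_{n+1})_{21}\,b_n=(M_n)_{11}-(M_{n+1})_{22},\label{eq:row2}\\
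 (M_{n+1})_{11}\,b_n+(M_{n+1})_{12}=(M_n)_{11}\,b_{n+k}-(M_n)_{21}.\label{eq:row1}
\end{gather}
Represent a finite point $x$ by $\hat x=(x,1)^{\mathsf T}$, and $\infty$ by $(1,0)^{\mathsf T}$. Define
\[
 P_n(x)=\det(A_n\hat x,\hat x),\qquad Q_n(x)=\det(A_{n+1}A_n\hat x,\hat x).
\]
Then $P_n(\infty)=-1$ and $Q_n(\infty)=-b_n$, while for finite $x$
\begin{equation}\label{eq:PQ}
 P_n(x)=xb_n-x^2-1,\qquad Q_n(x)=xb_nb_{n+1}-b_{n+1}-x^2b_n .
\end{equation}
A relation means that $M_n\hat x=c_n\hat y$ with $c_n\in K^*$. Since $\det M_n=1$, \eqref{eq:lax} gives
\begin{equation}\label{eq:cons}
 P_n(x)=c_nc_{n+1}P_{n+k}(y),\qquad Q_n(x)=c_nc_{n+2}Q_{n+k}(y).
\end{equation}

\begin{lemma}\label{lem:affine}
Each of the following is impossible.
\begin{enumerate}
\item For some $l\ge1$ and every active $n$, $v_{n+l}$ is a nonconstant real affine function of $v_n$.
\item For some $\lambda\in\R$ and $k\ge1$, all the matrices $M_n^{(k)}$ are constant.
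\item There is a relation with $(x,y)=(\infty,0)$.
\item There is a relation of length two, or one of length one with $(x,y)\ne(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Iterating $p$ times gives $\tau^lv_n=\psi(v_n)$ for a real affine map $\psi$. This map preserves the non-atomic law of $v_n$, so it is the identity or a reflection. Hence $\tau^{2l}v_n=v_n$, and $n$ is not active.

(2) At an active site, \eqref{eq:row2} gives $(M_{n+1})_{21}=0$ and $(M_n)_{11}=(M_{n+1})_{22}=1/(M_{n+1})_{11}$. Then \eqref{eq:row1} contradicts (1).

(3) This is the periodicity of Coxeter's friezes \cite{Cox}. By \eqref{eq:cons}, $c_nc_{n+1}=1$. So $c_n$ is fixed by $\tau^2$ and is a real constant. The second identity in \eqref{eq:cons} becomes $b_n=c_n^2b_{n+k+1}$, contrary to (1).

(4) It suffices to treat reduced relations. At length one, $b_n=y+1/x$ is constant. At length two we argue as in \cite[Section~4]{Sh}. We have $b_{n+1}=\psi(b_n)$, where $\psi(b)=y+1/(b-1/x)$ reverses orientation and preserves the law of $b_0$ on $\Omega$. The map $\psi^2$ is hyperbolic or the identity. Poincar\'e recurrence gives $b_2=b_0$ almost surely, contrary to aperiodicity.
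\end{proof}

\subsection{Uniqueness of the deterministic image}

\begin{proposition}\label{prop:unique}
For $k\ge2$, \eqref{eq:sets} cannot hold when $E$ is a pair of real or of complex conjugate points. In particular, there is at most one relation with given $\lambda$ and $k$.
\end{proposition}

\begin{proof}
Let $S=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&-\alpha\end{smallmatrix}\right)$ have eigenvalues $\pm1$ and eigendirections $E$, and define $S'$ from $E'$ in the same way. Then $M_nSM_n^{-1}=\pm S'$ over $K$, with a sign depending on $n$. A direct calculation gives $\tr(A_nSA_n^{-1}S)=F_S(b_n)$, where
\[
 F_S(b)=\beta\gamma b^2+2\alpha(\gamma-\beta)b-2\alpha^2-\beta^2-\gamma^2 .
\]
Since $\alpha^2+\beta\gamma=1$, the degree of $F_S$ is $e=\#(E\setminus\{0,\infty\})$. Let $e'$ be the degree of $F_{S'}$. By \eqref{eq:lax},
\begin{equation}\label{eq:F}
 F_S(b_n)=\pm F_{S'}(b_{n+k})\qquad\text{for all }n.
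\end{equation}

\emph{Case 1: $e\ne e'$.} If one degree is zero, no site is active. Otherwise take a prime divisor along which some $v_n$ has a pole. By \eqref{eq:F}, $eh_n=e'h_{n+k}$ for all $n$. In one direction of time a positive integer is then halved indefinitely, which is absurd.

\emph{Case 2: $e=e'=0$.} Each $M_n$ is diagonal or antidiagonal, and by \eqref{eq:row2} all are of the same type. We obtain a relation from $\infty$ to $0$, of length $k-1$ or $k$. This contradicts Lemma~\ref{lem:affine}(3).

\emph{Case 3: $e=e'=1$.} Both pairs are real, so \eqref{eq:F} contradicts Lemma~\ref{lem:affine}(1).

\emph{Case 4: $e=e'=2$.} Now $M_n=g_nL_n+g_n^{-1}L_n'$, where $g_n\in K^*$ and $L_n,L_n'$ are constant matrices of rank one with no zero entries. So if $\|M_n\|>1$ for some valuation, all entries of $M_n$ have absolute value $\|M_n\|$. The first identity in \eqref{eq:row2} shows that this norm is the same for all $n$. The second gives $|b_n|\le1$ for all $n$, and hence $\|M_n\|\le1$, a contradiction. Thus the entries of the $M_n$ have no poles and are constant, contrary to Lemma~\ref{lem:affine}(2).
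\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:unique}, $\eta$ and $\eta'$ are uniquely determined point masses. Lemma~\ref{lem:affine}(4) gives $k\ge3$. The remaining claims follow from the proof of Proposition~\ref{prop:field}: $W_0$ almost surely determines every $W_n$, and its law gives no mass to points because $d\ge1$.
\end{proof}

\subsection{Finitely many energies at each length}

\begin{lemma}\label{lem:fixedk}
For each $k$, there are finitely many reduced relations of length $k$.
\end{lemma}

\begin{proof}
Otherwise $k\ge3$, and by Proposition~\ref{prop:unique} infinitely many energies occur. The points $(\lambda,1/x,y)\in\CC^3$ satisfying \eqref{eq:relation} over $K$ form an algebraic set. It contains a curve on which $\lambda$ is nonconstant. A branch of this curve at a pole of $\lambda$ gives a solution $\lambda,1/x,y\in\CC((t))$ with $|\lambda|>1$.

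Take any active site and label it $0$. Put $z_0=x$ and $z_{i+1}=b_i-1/z_i$, so that $z_k=y$. Then $z_1=\lambda-1/x-v_0\notin\CC((t))$, and $|z_1|\ge1$ by \eqref{eq:active}. Hence $|z_i|=|\lambda|>1$ for $2\le i\le k$.

Let $\ell$ be the last active site in $[0,k-1]$. Working back from $y$, we find $z_{\ell+1}\in\CC((t))$, so $\ell\ne0$. Also $|1/z_\ell|=|\lambda-z_{\ell+1}-v_\ell|\ge1$, so $\ell=1$. Thus every active site is followed first by an active site and then by an inactive one. Applied to the sites $0$ and $1$, this is a contradiction.
\end{proof}

\section{Longer products and finiteness}\label{sec:finite}

The main step is to make Lemma~\ref{lem:fixedk} uniform in the length.

\begin{proposition}\label{prop:finite}
Only finitely many triples $(\lambda,x,y)$ occur in relations of length at least two.
\end{proposition}

Suppose not. Then infinitely many triples occur in reduced relations. We claim that, possibly after time reversal, there are reduced relations $(\lambda_j,k_j,x_j,y_j)$ with $k_j\to\infty$ and $y_j\notin\{0,\infty\}$, in one of two situations:
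\begin{enumerate}
\item[(I)] the $\lambda_j$ are distinct;
\item[(II)] $\lambda_j=\lambda$ is fixed, the $x_j$ are distinct, the $y_j$ are distinct, and $x_j\notin\{0,\infty\}$.
\end{enumerate}

If infinitely many energies occur, choose distinct $\lambda_j$. Then $k_j\to\infty$ by Lemma~\ref{lem:fixedk}. If $y_j=0$ infinitely often, then $x_j\ne\infty$ for these $j$ by Lemma~\ref{lem:affine}(3), and we reverse time. This gives (I).

Otherwise infinitely many pairs $(x_j,y_j)$ occur at one energy. Their lengths are distinct by Proposition~\ref{prop:unique}, and we take them increasing. Along a subsequence, each of the sequences $x_j$ and $y_j$ is constant or injective. If $y_j$ is constant, cancelling the common part of two products gives relations $(\lambda,k_{j+1}-k_j,x_{j+1},x_j)$. If $x_j$ is constant, we get relations $(\lambda,k_{j+1}-k_j,y_j,y_{j+1})$. In all cases we have relations in which both sequences of points are injective. Their lengths are again distinct, and discarding finitely many gives (II).

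We fix such a sequence for the rest of this section.

\subsection{Infinitesimal rigidity}

Let
\[
 \mathcal T=\{(\delta v_n)_{n\in\Z}:\delta\in\operatorname{Der}_\CC(K)\}\subset K^\Z .
\]
This is a $K$-vector space of dimension $d$. Each of its elements is determined by any $k_0$ consecutive terms. For $(\lambda,y)\in\CC\times\CC^*$ put
\[
 \mu=\lambda-y-1/y,\qquad \kappa=\lambda+\mu .
\]
To a solution $\rho\in K^\Z$ of
\begin{equation}\label{eq:rho}
 \rho_{n+1}+\rho_{n-1}=(\kappa-2v_n)\rho_n
\end{equation}
we attach the sequence
\begin{equation}\label{eq:Delta}
 \begin{aligned}
 \Delta_n&=y^n(\mu-v_n)\bigl(\rho_{n-1}-(\lambda-y-v_n)\rho_n\bigr)\\
 &=y^n(\mu-v_n)\bigl((\lambda-1/y-v_n)\rho_n-\rho_{n+1}\bigr).
 \end{aligned}
\end{equation}
These formulas will arise from the linearisation of \eqref{eq:lax}. Let $\mathcal F_N$ be the set of $(\lambda,y)$ for which some $\rho\ne0$ gives a sequence $\Delta$ that agrees on $[-N,N]$ with an element of $\mathcal T$.

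\begin{lemma}\label{lem:flex}
There is $N\ge k_0$ such that $(\lambda_j,y_j)\notin\mathcal F_N$ for all large $j$.
\end{lemma}

\begin{proof}
The condition on $\Delta$ is a finite linear system for $(\rho_0,\rho_1)$, with coefficients in $K[\lambda,y^{\pm1}]$. The set $\mathcal F_N$ is the common zero set of its $2\times2$ minors. Expanding the coefficients in a basis of $K$ over $\CC$, we see that $\mathcal F_N$ is Zariski closed. These sets decrease, so they stabilise at a set $\mathcal F$.

Suppose that $\mathcal F$ contains infinitely many $(\lambda_j,y_j)$. In situation (I), it contains a curve on which $\lambda$ is nonconstant, and we choose a branch $\lambda,y\in\CC((t))$ with $|\lambda|>1$. In situation (II), it contains $\{\lambda\}\times\CC^*$, and we take $y=1/t$. All the minors vanish at these Laurent series. The solution spaces in $K((t))^2$ are nonzero and decrease with $N$, so one nonzero solution $\rho$ over $K((t))$ works for all $N$. For each $i$, the coefficients of $t^i$ in the $\Delta_n$ then form an element of $\mathcal T$. Since $k_0$ terms determine such an element,
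\begin{equation}\label{eq:bounded}
 \sup_{n\in\Z}|\Delta_n|<\infty .
\end{equation}

\emph{Step 1: the leading coefficient of $\Delta$.} We show that $\mathcal T$ contains one of the sequences
\begin{equation}\label{eq:fields}
 (\zeta^n)_n,\qquad(\mu_0-v_n)_n,\qquad\bigl((-1)^n(\lambda-v_n)\bigr)_n,
\end{equation}
with $\zeta\in\CC^*$ and $\mu_0\in\CC$. The first two arise in (I), and the third in (II). Up to a constant factor, the substitution $n\mapsto-n$, $y\mapsto1/y$ interchanges the two lines of \eqref{eq:Delta}. In this step we may therefore assume $|y|\ge1$.

Suppose that $|\kappa|\le1$. Then $|2\lambda-y|\le1$, and so $|\lambda|=|y|=|\mu|=|\lambda-y|>1$. By \eqref{eq:rho}, $\max\{|\rho_{n-1}|,|\rho_n|\}$ does not depend on $n$, and we normalise it to be $1$. At infinitely many $n>0$ we have $|\rho_n|=1$, and there $|\Delta_n|=|y|^{n+2}$. This contradicts \eqref{eq:bounded}.

So $|\kappa|>1$. The two continued fractions associated with \eqref{eq:rho} converge in $K((t))$. They give a basis of solutions $\rho^\pm$ with
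\[
 \rho^\pm_0=1,\qquad\rho^\pm_{n+1}/\rho^\pm_n=\kappa^{\pm1}(1+O(t)).
\]
Let $\Delta^\pm$ be the attached sequences. By \eqref{eq:active} and the first line of \eqref{eq:Delta}, $|\Delta_n^+|\ge|y\kappa|^n$ at active sites. By the second line, $|\Delta_n^-|\le C|y/\kappa|^n$ for all $n$, with equality at active sites, where $C=\max\{1,|\mu|\}\max\{1,|\lambda|\}$. Letting $n\to+\infty$ in \eqref{eq:bounded}, we see that $\rho$ is a multiple of $\rho^-$, and we take $\rho=\rho^-$. Letting $n\to\pm\infty$, we get $|y|=|\kappa|>1$. If $\zeta\in\CC^*$ is the reduction of $y/\kappa$, then
\[
 \Delta_n=\zeta^n\,(1+O(t))\,(\mu-v_n)\,(\lambda-v_n+O(t)).
\]
In (I) with $|\mu|>1$, the leading coefficient is proportional to $\zeta^n$. In (I) with $|\mu|\le1$, we have $\zeta=1$, and it is proportional to $\bar\mu-v_n$. In (II), we have $\zeta=-1$ and $|\mu|>1$, and it is proportional to $(-1)^n(\lambda-v_n)$. This proves \eqref{eq:fields}.

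\emph{Step 2: integration.} Each sequence in \eqref{eq:fields} has the form $(g_n(v_n))_n$, with affine functions $g_n$. Since it belongs to $\mathcal T$, the derivation $\sum_n g_n(X_n)\,\partial/\partial X_n$ preserves the ideal of polynomials in $\CC[X_n:n\in\Z]$ that vanish at $(v_n)$. By Taylor's formula, these polynomials vanish along the flow of the derivation. Hence, for an indeterminate $T$, every relation remains valid when $v_n$ is replaced by
\[
 v_n+T\zeta^n,\qquad \mu_0+T(v_n-\mu_0),\qquad \lambda-T^{(-1)^n}(\lambda-v_n),
\]
respectively.

In the first two cases, use a valuation of $K(T)$ that is trivial on $K$ and has $|T|>1$. In the first case every site is a pole, as in the proof of \cite[Theorem~6]{Sh}. In the second case the active sites are poles. The other sites have $v_n=\mu_0$, because elements of $\mathcal T$ vanish there. In both cases there are finitely many resonant energies, and we choose a non-resonant $\lambda_j$.

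Follow the orbit $z_i$ of $x_j$ through a block of $k_j$ sites that starts at a pole. Let $\ell$ be the last pole of the block. Since $x_j\ne0$, Lemma~\ref{lem:nonres} gives $|z_\ell|\ge1$, so $1<|z_{\ell+1}|<\infty$. But $z_{\ell+1}$ is the preimage of $y_j$ under a constant matrix, and therefore lies in $\CC\cup\{\infty\}$. This is a contradiction.

In the third case, $z_n\mapsto T^{(-1)^n}z_n$ takes orbits of the modified potential to orbits of the original one. So $M_n^{(k_j)}$ maps $T^{\pm1}x_j$ to $T^{\pm1}y_j$ for all $T\in\CC^*$, with signs depending only on $n$ and $k_j$. All these matrices are therefore constant, contrary to Lemma~\ref{lem:affine}(2).
\end{proof}

\subsection{Bounded degree}

We use two results from algebraic geometry.

\emph{B\'ezout's inequality} \cite{Hei}. If an algebraic subset of $\CC^a$ is defined by polynomials of degree at most $b$, then the degrees of its irreducible components sum to at most $b^a$.

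\emph{The theorem of Cantat--Xie and Weil} (\cite[Theorem~B and the statement following it]{CX}, using \cite{Weil}). Let $\varphi$ be a birational self-map of a complex projective variety of dimension $d$ with hyperplane class $H$, and put $\deg\varphi=\varphi^*H\cdot H^{d-1}$. If $\deg\varphi^i$ is bounded along an infinite sequence of $i$, then $\varphi$ is birationally conjugate to an automorphism of a projective variety. By passing to the normalisation, we may take this variety to be normal.

The \emph{locus} of a tuple of elements of $K$ is the irreducible affine variety defined by all complex polynomials that vanish at the tuple.

\begin{lemma}\label{lem:degree}
There is a normal projective model $Y$ of $K$ on which $\tau$ acts as an automorphism. After passing to a subsequence, the polar divisors on $Y$ of the entries of $M_{-k_j}^{(k_j)}$, at the energy $\lambda_j$, have bounded degree.
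\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{lem:flex}. Pass to a subsequence on which $k_j=l+pi_j$ with $l$ fixed, and $(\lambda_j,y_j)\notin\mathcal F_N$. We omit the index $j$ where possible. Let $\Gamma_j$ be the locus of the tuple
\begin{equation}\label{eq:point}
 U_n=v_{n-k},\quad V_n=v_n\quad(|n|\le N),\qquad
 G_n=M_{n-k}^{(k)}\quad(-N\le n\le N+1).
\end{equation}
It has dimension $d$. The loci $X'$ of $U$ and $X$ of $V$ also have dimension $d$, and they do not depend on $j$. Write $A(v)$ for the transfer matrix with potential value $v$. Then $\Gamma_j$ lies in the algebraic set $Z_j$ defined by
\[
 \begin{gathered}
 U\in X',\qquad V\in X,\qquad\det G_n=1,\\
 \det(G_n\hat x,\hat y)=0,\qquad G_{n+1}A(U_n)=A(V_n)G_n .
 \end{gathered}
\]
The degrees of these equations and the number of variables do not depend on $j$.

We claim that a solution over $K$ of the linearised equations at \eqref{eq:point} vanishes if $\delta U=0$. Since $V$ is a generic point of $X$, we have $\delta V_n=\delta v_n$ for a derivation $\delta$ of $K$. The matrices $\gamma_n=\delta G_n\,G_n^{-1}$ are traceless, have $\hat y$ as an eigenvector, and satisfy
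\[
 \gamma_{n+1}=A_n\gamma_nA_n^{-1}-\delta v_n\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
View $\gamma_n$ as a vector field on the projective line. It vanishes at $y$, so it equals $(z-y)(\alpha_nz-\beta_n)\,\partial_z$. The last identity becomes
\[
 (z-y)(\alpha_{n+1}z-\beta_{n+1})
 =\bigl(1-y(b_n-z)\bigr)\bigl(\alpha_n-\beta_n(b_n-z)\bigr)-\delta v_n .
\]
Comparing the coefficients of $z^2$ and $z$, and then setting $z=y$, we get
\begin{gather*}
 \alpha_{n+1}=y\beta_n,\qquad \beta_{n+1}=(2yb_n-y^2-1)\beta_n-y\alpha_n,\\
 \delta v_n=-y(\mu-v_n)\bigl(\alpha_n-(b_n-y)\beta_n\bigr).
\end{gather*}
With $\alpha_n=y^n\rho_{n-1}$ and $\beta_n=y^n\rho_n$, these equations are \eqref{eq:rho} and $\delta v_n=-y\Delta_n$, for $|n|\le N$. As $(\lambda,y)\notin\mathcal F_N$, we conclude that $\rho=0$. This proves the claim.

The tangent space of $Z_j$ at the generic point of $\Gamma_j$ thus embeds in that of $X'$ at a generic point, which has dimension $d$. Hence $\Gamma_j$ is an irreducible component of $Z_j$. By B\'ezout's inequality, $\deg\Gamma_j$ is bounded.

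Now fix any projective model of $K$, with a tuple $\xi$ of affine coordinates. Then $\xi$ is a fixed rational function of $V$, and $\tau^{-i_j}\xi$ is a fixed rational function of $U$. So the locus of $(\xi,\tau^{-i_j}\xi,G_0)$ is the image of $\Gamma_j$ under a fixed rational map, and its degree is bounded. Intersecting it with generic hyperplanes in the three groups of coordinates bounds $\deg\tau^{\pm i_j}$, and also the degrees of the polar divisors of the entries of $G_0$. Since $i_j\to\infty$, the theorem of Cantat--Xie and Weil provides $Y$. The last assertion follows by using $Y$ as the model.
\end{proof}

\subsection{Counting poles}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
The map $\tau$ permutes the prime divisors of $Y$. Call a prime divisor \emph{polar} if some $v_n$ has a pole along it. Polar divisors exist because there is an active site. They lie in finitely many $\tau$-orbits, since $\tau v_n=v_{n+p}$.

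If a polar divisor $D$ has an infinite orbit, only finitely many sites are poles for $|\cdot|_D$. If $\tau^iD=D$, then the sequence $h_n$ has period $pi$. In the latter case $\tau^i$ acts on the residue field, fixes $\CC$, and maps $\chi_{a,a'}$ to $\chi_{a+pi,a'+pi}$. In both cases only finitely many energies are resonant, and they are the same along the orbit of $D$.

\smallskip
\emph{Situation} (I). Let $\mathcal O$ be the orbit of a polar divisor. For large $j$, the energy $\lambda_j$ is not resonant. There is a residue class modulo $p$ in which every $v_n$ has a pole along some member of $\mathcal O$. Lemma~\ref{lem:nonres} therefore gives
\[
 \sum_{D\in\mathcal O}\log\bigl\|M_{-k_j}^{(k_j)}\bigr\|_D\ge\lfloor k_j/p\rfloor\longrightarrow\infty .
\]
This contradicts Lemma~\ref{lem:degree}.

\smallskip
\emph{Situation} (II). The energy may now be resonant, so we use the variation of $x_j$ and $y_j$ instead. Fix a polar divisor $D$. For all but finitely many $x\in\CC$, the absolute value at $x$ of a polynomial over $K$ is the largest absolute value of its coefficients. By \eqref{eq:PQ}, for each $n$ and all but finitely many $x$,
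\begin{equation}\label{eq:generic}
 \begin{gathered}
 |P_n(x)|=|xb_n-1|=e^{h_n},\\
 |Q_n(x)|\le e^{h_n+h_{n+1}},\quad\text{with equality if }h_n+h_{n+1}>0 .
 \end{gathered}
\end{equation}

First suppose that $D$ has an infinite orbit, and let $a$ be the last pole. The matrices $A_n$ with $n>a$ preserve norms. For large $j$, the multipliers of the $j$-th relation therefore satisfy
\[
 |c_a|=\|A_a\hat x_j\|=e^{h_a},\qquad
 |c_{a-1}|=\|A_aA_{a-1}\hat x_j\|=e^{h_a+h_{a-1}} .
\]
By \eqref{eq:cons}, $|P_{a-1+k_j}(y_j)|=e^{-2h_a}$. Thus $v_{a-1+k_j}-\mu_j$ vanishes along $D$ to the finite order $2h_a\ge2$, where $\mu_j=\lambda-y_j-1/y_j$. Apply powers of $\tau$ and pass to a subsequence. We obtain one active site $n$, distinct numbers $\mu_j$, and prime divisors $D_j$ such that $v_n-\mu_j$ has a multiple zero along $D_j$. Then the nonzero rational differential $dv_n$ vanishes along infinitely many prime divisors, which is impossible.

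So all polar divisors have finite orbits, and there are finitely many of them. By periodicity, we can choose $j$ such that \eqref{eq:generic} holds at both $x_j$ and $y_j$, for all $n$ and all polar divisors. We drop the index $j$ and fix a polar divisor. From \eqref{eq:cons},
\begin{gather}
 |c_nc_{n+1}|=e^{h_n-h_{n+k}},\label{eq:cc}\\
 P_{n-1}(x)P_n(x)\,Q_{n+k-1}(y)=c_n^2\,Q_{n-1}(x)\,P_{n+k-1}(y)P_{n+k}(y).\notag
\end{gather}
By \eqref{eq:generic}, the second identity gives $|c_n|\le1$ whenever $n-1$ or $n$ is a pole. Hence \eqref{eq:cc} gives $h_n\le h_{n+k}$ at every pole $n$. This inequality is trivial at the other sites. As $h_n$ is periodic, $h_n=h_{n+k}$ for all $n$. Thus $|c_nc_{n+1}|=1$ for all $n$. At a pole both factors have absolute value at most one, so $|c_n|=1$ for all $n$.

Choose $g\in K$ with $|g|=e^{h_n}$. By \eqref{eq:lax},
\[
 M_n\,\bigl(\hat x,\ g^{-1}A_n^{-1}\hat x\bigr)
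 =\bigl(c_n\hat y,\ c_{n+1}g^{-1}A_{n+k}^{-1}\hat y\bigr).
\]
Both matrices in parentheses have norm at most one. The first has determinant $P_n(x)/g$, of absolute value one. Hence $\|M_n\|\le1$. The same bound is obvious along divisors that are not polar. So all the $M_n$ are constant, contrary to Lemma~\ref{lem:affine}(2).
\end{proof}

\section{Progressions of exceptional lengths}\label{sec:progressions}

Call $(\lambda,x)$ \emph{closed} if $(\lambda,k,x,x)$ is a relation for some $k$. The set of such $k$ is stable under sums and positive differences. It therefore equals $m\N$ for some $m$, which we call the \emph{period}. By Lemma~\ref{lem:affine}(3) and (4), $x\notin\{0,\infty\}$ and $m\ge3$.

\begin{proposition}\label{prop:one}
If $\sigma$ is totally ergodic, there is at most one closed pair.
\end{proposition}

\begin{proof}
Total ergodicity gives $p=1$, so every site is active. Let $(\lambda,x)$ be closed with period $m$. Put
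\[
 d_n=\frac{P_n(x)}x=b_n-x-\frac1x,\qquad
 e_n=\frac{Q_n(x)}x=d_nd_{n+1}+\frac{d_n}x+xd_{n+1}.
\]
By Lemma~\ref{lem:affine}(4), these elements are nonzero. By \eqref{eq:cons}, the ratio $e_0e_1/(d_0d_2)$ is fixed by $\tau^m$. Hence there is $R\in\CC^*$ with
\begin{equation}\label{eq:R}
 e_ne_{n+1}=R\,d_nd_{n+2}\qquad\text{for all }n.
\end{equation}

Consider a valuation of $K$ for which $0$ is a pole. For $n=-1$, \eqref{eq:R} says that the product of
\[
 \frac{e_{-1}}{d_{-1}}=d_0\Bigl(1+\frac x{d_{-1}}\Bigr)+\frac1x
 \qquad\text{and}\qquad
 \frac{e_0}{d_1}=d_0\Bigl(1+\frac1{xd_1}\Bigr)+x
\]
is $R$. So one of the two has absolute value at most one. If it is the second, then $\bar d_1=-1/x$, $|e_0|\le1$ and $|e_1|\le\max\{1,|d_2|\}$. Now \eqref{eq:R} with $n=0$ forces $|d_2|<1$. The other case is symmetric. Therefore
\begin{equation}\label{eq:alt}
 (\bar d_1,\bar d_2)=(-1/x,0)\qquad\text{or}\qquad(\bar d_{-1},\bar d_{-2})=(-x,0).
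\end{equation}
The first alternative means that $\bar v_1=\lambda-x$ and $\bar v_2=\lambda-x-1/x$, which determines $(\lambda,x)$. It suffices to find one valuation, with a pole at $0$, that excludes the second alternative for every closed pair.

If $v_{-1}$ and $v_0$ are algebraically independent, extend to $K$ a valuation that is trivial on $\CC(v_{-1})$ and has $|v_0|>1$. Then $\bar d_{-1}\notin\CC$, as required.

Otherwise $K$ is the function field of a smooth projective curve, and $\tau$ is an automorphism of infinite order. Such an automorphism is a M\"obius map or a translation of an elliptic curve, and all its periodic points are fixed. A pole of $v_0$ at a fixed point would make every site a pole, contrary to \eqref{eq:alt}. So $v_0$ has a pole at a point with infinite orbit. Moving along this orbit, we obtain a valuation for which $0$ is the first pole. For $n+m\le-2$, the multipliers $c_n,c_{n+1}$ of the relation $(\lambda,m,x,x)$ have absolute value one, and \eqref{eq:cons} gives $|d_n|=|d_{n+m}|$. If $\bar d_{-2}=0$, then $\bar d_{-2-im}=0$ for all $i\ge0$. The nonzero function $d_0$ would then have infinitely many zeros on the curve. This excludes the second alternative.
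\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Ex\ne\emptyset$. By Theorem~\ref{thm:rigid}, $\Ex$ is the set of pairs $(\lambda,k)$ that occur in relations with $k\ge3$. By Proposition~\ref{prop:finite}, finitely many triples $(\lambda,x,y)$ are involved.

Suppose that a triple occurs with two lengths $k<l$. Cancelling the shorter product at either end of the longer one gives relations $(\lambda,l-k,x,x)$ and $(\lambda,l-k,y,y)$. By Proposition~\ref{prop:unique}, $x=y$. Hence a triple with $x\ne y$ contributes one point to $\Ex$, and a closed pair $(\lambda,x)$ of period $m$ contributes $\{\lambda\}\times m\N$. Two closed pairs with the same energy and periods $m,m'$ coincide, by uniqueness at the length $mm'$. This proves \eqref{eq:main}. The last assertion is Proposition~\ref{prop:one}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Theorem~\ref{thm:main} shows that (1) implies (2) and the final statement. If the potential has period $l$, then by ergodicity it is almost surely a shift of one fixed sequence. So $\tr M_0^{(l)}$ is a non-random polynomial in $\lambda$. By Floquet theory it takes every value in $[-2,2]$ at a real energy. If it equals $2\cos(\pi/i)$ with $i\ge2$, then $M_0^{(il)}=-I$ almost surely. Hence NDI fails at infinitely many energies.
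\end{proof}

\section{Sharpness of the description}\label{sec:examples}

\subsection{Proof of Theorem~\ref{thm:examples}(1)}

We first reduce the problem to a scalar recurrence, and then solve the recurrence along the trajectories of a Markov chain.

\emph{A closed pair of period $m$.} Fix $m\ge3$ and put $a=2\cos(\pi/m)\in[1,2)$. Let $\mathbf e_n$ be the vectors $(\cos\frac{\pi n}m,\sin\frac{\pi n}m)$, scaled by a common factor so that $\det(\mathbf e_n,\mathbf e_{n+1})=1$. They satisfy $\mathbf e_{n+1}+\mathbf e_{n-1}=a\mathbf e_n$. Suppose that nonzero real numbers $s$ and $q_n$ satisfy
\begin{equation}\label{eq:q}
 q_{n+1}-asq_n+s^2q_{n-1}=1/q_n,\qquad n\in\Z .
\end{equation}
Put $\mathbf u_n=q_{n+1}\mathbf e_n-sq_n\mathbf e_{n+1}$. Then
\begin{equation}\label{eq:u}
 \mathbf u_n-s\mathbf u_{n-1}=\mathbf e_n/q_n,\qquad\det(\mathbf u_{n-1},\mathbf u_n)=1 .
\end{equation}
Hence $\mathbf u_{n+1}+\mathbf u_{n-1}=b_n\mathbf u_n$ for some real $b_n$. Taking the determinant of the first identity in \eqref{eq:u} at $n$ and $n+1$, we find
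\begin{equation}\label{eq:b}
 b_n=s+\frac1s-\frac1{sq_nq_{n+1}} .
\end{equation}
Take $\lambda=0$ and $v_n=-b_n$. The nonzero scalar solution $\phi_i=\det(\mathbf u_i,\mathbf e_n)$ satisfies $\phi_i=s\phi_{i-1}$ exactly when $\mathbf e_i$ is parallel to $\mathbf e_n$. Therefore
\begin{equation}\label{eq:closed}
 M_n^{(k)}s=s\qquad\text{if and only if}\qquad m\mid k .
\end{equation}

\emph{The Markov chain.} The states are the pairs $(L,i)$ with $L\in\{5,7\}$ and $0\le i<L$. From $(L,i)$ with $i<L-1$, the chain moves to $(L,i+1)$. From $(L,L-1)$, it moves to $(5,0)$ or $(7,0)$, each with probability $1/2$. The chain is primitive because $5$ and $7$ are coprime, so its stationary shift is mixing. A trajectory cuts $\Z$ into blocks of lengths $5$ and $7$.

\emph{Solutions indexed by trajectories.} We use a singular limit in which the blocks decouple, in the manner of the anti-integrable limit of Aubry and Abramovici \cite{AA}. Put $s=-\varepsilon/a$ with $\varepsilon>0$, and $h=a^{-2}\le1$. Then \eqref{eq:q} reads
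\begin{equation}\label{eq:qeps}
 q_nq_{n+1}+\varepsilon q_n^2+h\varepsilon^2q_nq_{n-1}=1 .
\end{equation}
Write $q_n=\varepsilon^{\nu_n/2}\xi_n$, where the exponents $\nu_n$ along a block are
\[
 (3,-3,-1,1,-1)\qquad\text{or}\qquad(3,-3,-1,1,-1,1,-1).
\]
Number the sites of a block from $0$, and multiply the equation at site $1$ by $\varepsilon^2$. All the equations \eqref{eq:qeps} become polynomial in $\varepsilon$ and in the variables $\xi_n$. At $\varepsilon=0$, the equations of a block involve only that block. They are
\[
 \xi_0\xi_1=1,\qquad \xi_1(\xi_1+\xi_2)=0,\qquad
 \xi_2\xi_3+\xi_2^2+h\xi_1\xi_2=1,\qquad \xi_3\xi_4=1,
\]
followed by $\xi_4^2=1$ if $L=5$, and by
\[
 \xi_4\xi_5+\xi_4^2=1,\qquad\xi_5\xi_6=1,\qquad\xi_6^2=1
\]
if $L=7$.

We solve this system from the end. For $L=5$ take $\xi_4=1$. For $L=7$ take $\xi_6=\xi_5=1$ and $\xi_4=(\sqrt5-1)/2$. In both cases put $\xi_3=1/\xi_4$, let $\xi_2$ be the positive root of $(1-h)\xi_2^2+\xi_3\xi_2=1$, and put $\xi_1=-\xi_2$ and $\xi_0=1/\xi_1$. Call this solution $\Xi_L\in\R^L$. None of its coordinates vanishes. The Jacobian at $\Xi_L$ is block triangular. Its $1\times1$ diagonal blocks are nonzero, and the block for $(\xi_1,\xi_2)$ has determinant $\xi_1(\xi_3+2(1-h)\xi_2)\ne0$. So the system has the form $\Phi_L=0$, where $\Phi_L$ is a local diffeomorphism at $\Xi_L$.

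Fix a trajectory with block lengths $L_i$, and collect the variables of the $i$-th block in a vector $X_i$. Near the points $\Xi_{L_i}$, the full system is equivalent to
\[
 X_i=\Phi_{L_i}^{-1}\bigl(\varepsilon\,\Psi_i(X_{i-1},X_i,X_{i+1},\varepsilon)\bigr),\qquad i\in\Z,
\]
where the polynomial maps $\Psi_i$ come from a finite list. For small $\varepsilon$, the right side maps a product of small closed balls about the $\Xi_{L_i}$ into itself. It contracts the supremum norm by the factor $1/2$, uniformly over trajectories. Its unique fixed point gives nonzero numbers $q_n(\omega)$ solving \eqref{eq:qeps}. By uniqueness, $q_n(\omega)=q_0(\sigma^n\omega)$.

Start the iteration at $(\Xi_{L_i})_i$. After $r$ steps, the value in a block depends only on the blocks at distance at most $r$, and it is within $O(2^{-r})$ of the fixed point. So $q_0$ is H\"older continuous. It is also bounded away from zero. Hence $f=-b_0$, defined by \eqref{eq:b}, is H\"older continuous. It is nonconstant, since $q_nq_{n+1}$ is close to $1$ at the first site of a block and is $O(\varepsilon)$ at the last site.

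By \eqref{eq:closed}, $(0,s)$ is a closed pair of period $m$. By Proposition~\ref{prop:one}, it is the only one. The proof of Theorem~\ref{thm:main} now gives the stated form of $\Ex$. \qed

\subsection{Proof of Theorem~\ref{thm:examples}(2)}

Put $s=7/2$ and consider the recurrence
\begin{equation}\label{eq:mcm}
 w_{n+1}+w_{n-1}=s+1/w_n .
\end{equation}
Take $\lambda=0$ and $b_n=s+1/w_n$. The maps $A_n,A_{n+1},A_{n+2}$ act successively by
\[
 1/s\longmapsto1/w_n\longmapsto w_{n+2}\longmapsto s .
\]
Thus $M_n^{(3)}(1/s)=s$ for every solution. It remains to find an analytic quasiperiodic solution.

The map $\Theta(w,w')=(w',s+1/w'-w)$ belongs to McMillan's integrable family \cite{McM}. It preserves area and orientation, and it fixes $(2,2)$. The polynomial
\[
 \begin{aligned}
 J(w,w')&=w^2w'^2-sww'(w+w')+(s^2-1)ww'+s(w+w')\\
 &=w(w-s)\bigl(w'^2-(s+1/w)w'\bigr)+sw
 \end{aligned}
\]
is symmetric, and the second line shows that it is unchanged by $w'\mapsto s+1/w-w'$. Hence $J\circ\Theta=J$. The point $(2,2)$ is critical for $J$, with negative definite Hessian
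\[
 -3\begin{pmatrix}2&1/4\\1/4&2\end{pmatrix}.
\]
The nearby level curves are therefore invariant analytic circles. Since $\Theta$ commutes with the Hamiltonian flow of $J$, it acts on each of them as a rotation in the normalised time parameter of this flow.

The rotation number depends continuously on the level. As the circles shrink, it tends to the rotation number $\alpha_0$ of $D\Theta(2,2)$, which satisfies $2\cos2\pi\alpha_0=-1/4$. This is not an algebraic integer, so $\alpha_0$ is irrational. Whether or not the rotation number is constant, it is thus irrational on some circle. On that circle, $f=-s-1/w$ is a nonconstant real-analytic function of the phase, and $(0,3,1/s,s)$ is a relation.

If $\{0\}\times3\N$ were contained in $\Ex$, the proof of Theorem~\ref{thm:main} would give a closed pair of period $3$ at the energy $0$. Since $1/s\ne s$, this would contradict Proposition~\ref{prop:unique}. \qed

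\end{document}
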